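\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{Exponential Increments and Bounded Ratios of Kissing Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Many record kissing configurations are obtained by lifting or projecting
an exceptional configuration from a nearby dimension. We show that both
operations give quantitative results for every configuration, with no
lattice structure or symmetry. For all sufficiently large $d$, the
kissing numbers satisfy
\[
 K(d)+\max\{1.026^d,\,K(d)^{1/10}\}\le K(d+1)\le 3.6\,K(d).
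\]
The lower estimate combines two liftings. One uses directions far from
the given configuration, and the other duplicates a separated subset
of it. The upper estimate projects a single band of latitudes. We also
prove $K(60)\ge57978572$, which exceeds the previous record by $405198$.
The bounds on the exponential growth rate of $K(d)$ are not improved.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

How many equal balls can touch one ball of the same size? The answer is
known only in dimensions $1,2,3,4,8$ and $24$~\cite{splag,musin}. In high
dimensions, the covering argument of Chabauty, Shannon and
Wyner~\cite{chabauty,shannon,wyner} and the bound of Kabatiansky and
Levenshtein~\cite{kl} place the answer between
\[
 2^{(0.2075\ldots-o(1))d}\qquad\text{and}\qquad 2^{(0.401\ldots+o(1))d}.
\]
The lower bound has since been improved by a polynomial
factor~\cite{jjp,cjms}. Because the gap is exponential, such estimates
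give no useful comparison between two consecutive dimensions.

Comparisons of this kind are the source of many current records.
Yang et al.~\cite{yang} improve nineteen dimensions, several of them by
lifting or projecting the minimal vectors of the Leech lattice and of
extremal lattices of rank 48. Kamenetsky~\cite{kamenetsky} improves the
lifts in dimensions 49--61. Each of these bounds depends on a finite
witness inside a particular lattice. Here we ask what lifting and
projection guarantee when nothing is known about the starting
configuration.

\subsection{Main results and structural statements}

For $s<1$, an \emph{$s$-code} in $\R^d$ is a subset of $S^{d-1}$ in which
distinct points have inner product at most $s$. Write $A(d,s)$ for the
largest size of an $s$-code. A \emph{kissing configuration} is a
$\frac12$-code, and $K(d)=A(d,\frac12)$.

\begin{theorem}\label{thm:main}
For all sufficiently large $d$,
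\[
 K(d)+\max\{1.026^d,\,K(d)^{1/10}\}\le K(d+1)\le3.6\,K(d).
\]
\end{theorem}

\begin{theorem}\label{thm:60}
There is a kissing configuration of $57978572$ points in $\R^{60}$.
\end{theorem}

The comparison value for Theorem~\ref{thm:60} is $57573374$, from
\cite{kamenetsky}.

\subsection{Structural consequences}

Three mechanisms give Theorem~\ref{thm:main}.

\paragraph{Free directions.}
A configuration of moderate size leaves most directions far from all of
its points. These directions can be placed at a fixed positive latitude
without deleting anything (Proposition~\ref{prop:free}).

\paragraph{Reused directions.}
A large configuration contains a large $\frac13$-code, whose points can
each be replaced by two (Proposition~\ref{prop:reuse}). The first
guarantee weakens as the configuration grows, while this one strengthens.
Together they give an exponential gain at every size.

\paragraph{Band projection.}
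Small positive latitudes whose ratio is less than $2+\sqrt3$ can be
projected to the equator together (Lemma~\ref{lem:band}). Such a band
can occupy more than a quarter of the sphere.

The lower estimate also restricts the shape of an optimal configuration.

\begin{corollary}\label{cor:hyperplane}
For all sufficiently large $d$, an optimal kissing configuration in
$\R^{d+1}$ has at least $1.026^d$ points outside every linear hyperplane.
\end{corollary}
\begin{proof}
A linear hyperplane contains at most $K(d)$ of its points.
\end{proof}

\subsection{Relation to earlier constructions}

Duplicating a separated subset is the method of
Cohn--Jiao--Kumar--Torquato~\cite{cjkt}, developed further by
Kallal--Kan--Wang~\cite{kkw}. Lemma~\ref{lem:block} is the antipodal
block lift of Yang et al.~\cite[Theorem 2.5]{yang}; we include its short
proof. The greedy choice of free directions is the
Chabauty--Shannon--Wyner argument, restricted to a subset of the sphere.

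Projection of caps and bands is classical in the theory of spherical
codes; see Sidel'nikov~\cite{sidelnikov}, Kabatiansky--Levenshtein
\cite{kl} and Barg--Musin~\cite{bargmusin}. Our choice of band keeps the
angle $60^\circ$ unchanged. It is a continuous counterpart of the
antipode construction of Conway--Sloane~\cite{antipode}, which gives the
dimension-45 configurations of~\cite{dsw,yang}.

Theorem~\ref{thm:60} combines two existing objects: Kamenetsky's family
of 577 line classes and the 840-point configuration of
Leech--Sloane~\cite{leechsloane}. The latter is antipodal, so it can
replace the 756-point tail used in~\cite{kamenetsky}.

\subsection{Notation and organization}

Logarithms are natural. We write a point of $\R^{d+k}$ as a \emph{head}
in $\R^d$ followed by a \emph{tail} in $\R^k$. For a unit vector $b$, let
$\sigma_d(t)$ be the normalized measure of
$\{y\in S^{d-1}:\ip yb>t\}$.

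Section~\ref{sec:lifting} gives the two liftings, and
Section~\ref{sec:increments} combines them. Section~\ref{sec:projection}
proves the upper estimate. Section~\ref{sec:60} treats dimension 60.
The last two sections state the limits of the method and collect the
numerical inequalities.

\section{Lifting with free and reused directions}\label{sec:lifting}

\subsection{Directions that require no deletion}

\begin{lemma}[Cap measure]\label{lem:cap}
For $d\ge3$ and $0\le t<1$,
\[
 \sigma_d(t)\le\tfrac12(1-t^2)^{(d-1)/2}.
\]
\end{lemma}
\begin{proof}
We have $\sigma_d(t)=c_d\int_t^1(1-u^2)^{(d-3)/2}\,du$, where
$\sigma_d(0)=\frac12$. Substitute $1-u^2=(1-t^2)(1-v^2)$ with
$0\le v\le1$. Then $v\le u$ and $u\,du=(1-t^2)v\,dv$. Hence
$du\le(1-t^2)\,dv$, and
$\sigma_d(t)\le(1-t^2)^{(d-1)/2}\sigma_d(0)$.
\end{proof}

\begin{proposition}[Free-direction lift]\label{prop:free}
Let $d\ge3$ and $\frac14<\tau^2\le\frac12$, with $\tau>0$. If
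$C\subset S^{d-1}$ is a kissing configuration with
\[
 |C|\le(1-\tau^2)^{-(d-1)/2},
\]
then $C\times\{0\}$ is contained in a kissing configuration in $\R^{d+1}$
with at least
\[
 |C|+(1-s^2)^{-(d-1)/2}
\]
points, where $s=1-2\tau^2$.
\end{proposition}
\begin{proof}
Put
\[
 \Omega=\{y\in S^{d-1}:\ip xy\le\tau\text{ for all }x\in C\}.
\]
By Lemma~\ref{lem:cap}, its complement has measure at most
$|C|\sigma_d(\tau)\le\frac12$. Choose an $s$-code $Y\subset\Omega$ that
is maximal under inclusion. Every point of $\Omega$ has inner product
greater than $s$ with some member of $Y$. Thus
$|Y|\sigma_d(s)\ge\frac12$, and Lemma~\ref{lem:cap} gives
$|Y|\ge(1-s^2)^{-(d-1)/2}$.

Let $a=1/(2\tau)<1$, and adjoin the unit vectors
\[
 \bigl(ay,\sqrt{1-a^2}\bigr)\qquad(y\in Y).
\]
Their products with $C\times\{0\}$ are at most $a\tau=\frac12$. The
product of two distinct new points is at most
\[
 a^2s+1-a^2=1-2a^2\tau^2=\tfrac12.\qedhere
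\]
\end{proof}

\subsection{Directions that are used twice}

\begin{lemma}[Antipodal block lift]\label{lem:block}
Let $C\subset S^{d-1}$ be a kissing configuration containing pairwise
disjoint $\frac13$-codes $B_1,\ldots,B_t$. Let
$\{\pm u_1,\ldots,\pm u_t\}\subset S^{k-1}$ be a kissing configuration
of $2t$ points. Then
\[
 K(d+k)\ge|C|+\sum_{i=1}^t|B_i|+2t.
\]
\end{lemma}
\begin{proof}
Take the unit vectors
\[
 (x,0)\ \ \Bigl(x\in C\setminus\bigcup_iB_i\Bigr),\qquad
 \bigl(\tfrac{\sqrt3}2x,\pm\tfrac12u_i\bigr)\ \ (x\in B_i),\qquad
 (0,\pm u_i).
\]
The first and third families are kissing configurations and are
orthogonal to each other. A point of the second family has product at
most $\sqrt3/4$ with the first family and at most $\frac12$ with the
third.

Two points of the second family fall into one of three cases. Equal
tails give a product at most $\frac34\cdot\frac13+\frac14$. Equal heads
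give $\frac34-\frac14$. Different heads and different tails give at most
$\frac34\cdot\frac12+\frac14\cdot\frac12$. All three values equal
$\frac12$. Counting the three families proves the bound.
\end{proof}

The next statement supplies the blocks without any search.

\begin{proposition}[Universal blocks]\label{prop:reuse}
Let $d\ge2$. Every kissing configuration in $\R^d$ can be partitioned
into at most $1+A(d-1,\frac7{16})$ sets that are $\frac13$-codes.
Consequently
\begin{equation}\label{eq:reuse}
 K(d+1)\ge K(d)+\frac{K(d)}{1+A(d-1,\frac7{16})}+2.
\end{equation}
\end{proposition}
\begin{proof}
Join two distinct points when their product exceeds $\frac13$. Fix a
point $b$. Each neighbour of $b$ has the form
\[
 x=tb+\sqrt{1-t^2}\,y,\qquad \tfrac13<t\le\tfrac12,
\]
with $y$ a unit vector in $b^\perp$. For two distinct neighbours $x,x'$,
the kissing condition gives
\begin{equation}\label{eq:F}
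 \ip y{y'}\le F(t,t'):=\frac{\frac12-tt'}{\sqrt{(1-t^2)(1-t'^2)}}.
\end{equation}
The derivative $\partial F/\partial t$ has the sign of $t/2-t'$, which is
negative on $[\frac13,\frac12]^2$. By symmetry,
\[
 F(t,t')\le F(\tfrac13,\tfrac13)=\tfrac7{16}.
\]
The vectors $y$ are therefore distinct and form a $\frac7{16}$-code in
$b^\perp$. So the graph has maximum degree at most
$A(d-1,\frac7{16})$, and a greedy colouring gives the partition.

For~\eqref{eq:reuse}, apply Lemma~\ref{lem:block} with $k=t=1$ to an
optimal configuration and its largest colour class.
\end{proof}

\section{Exponential increments}\label{sec:increments}

We use the theorem of Kabatiansky and Levenshtein~\cite{kl} in the
following form. For fixed $0<s<1$, put
\[
 u=\frac{1-\sqrt{1-s^2}}{2\sqrt{1-s^2}}.
\]
Then
\begin{equation}\label{eq:kl}
 \limsup_{d\to\infty}\frac1d\log A(d,s)\le(1+u)\log(1+u)-u\log u.
\end{equation}
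At $s=\frac7{16}$ the right side is $0.21906\ldots$. Hence
\begin{equation}\label{eq:degree}
 1+A(d-1,\tfrac7{16})\le e^{0.2192d}
\end{equation}
for all sufficiently large $d$.

\begin{proof}[Proof of the lower estimate in Theorem~\ref{thm:main}]
Suppose first that $K(d)\ge e^{0.245d}$. By~\eqref{eq:reuse}
and~\eqref{eq:degree},
\[
 K(d+1)-K(d)\ge K(d)\,e^{-0.2192d}.
\]
This is at least $e^{0.0258d}>1.026^d$. It is also at least
$K(d)^{1/10}$, because $K(d)^{9/10}\ge e^{0.2205d}$.

Suppose instead that $K(d)<e^{0.245d}$. Take $\tau^2=0.388$, so that
$s=0.224$ in Proposition~\ref{prop:free}. Since
\[
 -\tfrac12\log(1-\tau^2)=0.2455\ldots>0.245,
\]
that proposition applies to an optimal configuration when $d$ is large.
It gives
\[
 K(d+1)-K(d)\ge0.949824^{-(d-1)/2}.
\]
As $0.949824\cdot1.026^2<1$, the right side exceeds $1.026^d$ for large
$d$. In this case $K(d)^{1/10}<e^{0.0245d}<1.026^d$.
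\end{proof}

\section{Projection of a latitude band}\label{sec:projection}

\begin{lemma}[Compatible latitudes]\label{lem:band}
Let $0<\alpha<\beta\le\frac12$ satisfy
\begin{equation}\label{eq:band}
 \frac\beta\alpha+\frac\alpha\beta+3\beta^2\le4.
\end{equation}
For a kissing configuration $X\subset S^d$ and a unit vector $b$, at
most $K(d)$ points $x\in X$ satisfy $\alpha\le\ip xb\le\beta$.
\end{lemma}
\begin{proof}
Write each such point as $tb+\sqrt{1-t^2}\,y$, with $y$ a unit vector in
$b^\perp$. By~\eqref{eq:F}, it suffices to show that
$F(t,t')\le\frac12$ for $t,t'\in[\alpha,\beta]$. The vectors $y$ are
then distinct and form a kissing configuration in $b^\perp$.

The numerator of $F$ is positive. After squaring, the required
inequality becomes
\[
 (1-2tt')^2\le(1-t^2)(1-t'^2),
\]
or equivalently
\[
 \frac t{t'}+\frac{t'}t+3tt'\le4.
\]
This follows from~\eqref{eq:band}.
\end{proof}

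\begin{proposition}[Band projection]\label{prop:band}
Under the hypotheses of Lemma~\ref{lem:band},
\[
 K(d)\ge\bigl(\sigma_{d+1}(\alpha)-\sigma_{d+1}(\beta)\bigr)K(d+1).
\]
\end{proposition}
\begin{proof}
Take an optimal $X\subset S^d$ and choose $b$ uniformly at random. The
right side is the expected number of points of $X$ in the band.
\end{proof}

\begin{proof}[Proof of the upper estimate in Theorem~\ref{thm:main}]
Put
\[
 \alpha=\frac{0.45}{\sqrt{d+1}},\qquad\beta=\frac{1.67}{\sqrt{d+1}}.
\]
Since $167/45+45/167<3.981$, condition~\eqref{eq:band} holds for large
$d$. For a uniform point $b\in S^d$, the variable $\sqrt{d+1}\,b_1$
converges in distribution to a standard Gaussian. With $\Phi$ denoting
its distribution function,
\[
 \sigma_{d+1}(\alpha)-\sigma_{d+1}(\beta)\longrightarrow
 \Phi(1.67)-\Phi(0.45)>0.2788>\frac1{3.6}.
\]
Proposition~\ref{prop:band} completes the proof.
\end{proof}

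\section{An antipodal lift in dimension 60}\label{sec:60}

\subsection{The tail configuration}

\begin{lemma}[Leech--Sloane~\cite{leechsloane}]\label{lem:840}
There is a kissing configuration in $\R^{12}$ consisting of $420$
antipodal pairs.
\end{lemma}
\begin{proof}
Divide the coordinates into two halves of size six. In each half, choose
a one-factorization of the complete graph, with factors numbered
$1,\ldots,5$. Take every union of a left edge and a right edge that have
the same factor number. This gives $45$ cross blocks. In each half, also
take the complements of the three edges of the first factor. This gives
six internal blocks.

Two of these $51$ four-subsets meet in at most two coordinates. Indeed,
two cross blocks with the same edge in one half have disjoint edges in
the other. Otherwise they share at most one coordinate in each half.
A cross block has only two coordinates in either half, and two internal
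blocks meet in zero or two coordinates.

Take the vectors $\pm e_i$ and, for each block $B$, all sixteen vectors
$\frac12\sum_{i\in B}\pm e_i$. Distinct vectors have product at most
$\frac12$. The set is antipodal and has $24+16\cdot51=840$ points.
\end{proof}

\subsection{Selection from a certified image family}

The lattice $P_{48p}$ has $52416000$ minimal vectors, of squared norm
six~\cite{splag}. We use the following certified result of
Kamenetsky~\cite{kamenetsky}, which is the input to his dimension-61
bound. There is a set $\mathcal C$ of $7193$ minimal lines such that
minimal vectors on distinct lines have absolute inner product at most
two. There are also automorphisms $g_1,\ldots,g_{577}$ of the lattice
with
\begin{equation}\label{eq:union}
 \Bigl|\bigcup_{i=1}^{577}g_i\mathcal C\Bigr|=3820380.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:60}]
Assign each line in~\eqref{eq:union} to one image containing it. The
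$420$ largest of the resulting $577$ disjoint parts contain at least
\[
 \Bigl\lceil\frac{420\cdot3820380}{577}\Bigr\rceil=2780866
\]
lines. Take both unit vectors on each of these lines. We obtain $420$
disjoint $\frac13$-codes in the normalized minimal shell, with total
size at least $5561732$. Lemmas~\ref{lem:block} and~\ref{lem:840} give
\[
 K(60)\ge52416000+5561732+840=57978572.\qedhere
\]
\end{proof}

\section{Limits of the method}\label{sec:limits}

These results fall short of the main asymptotic questions. They do not
improve either bound on the exponential rate of $K(d)$. The
configurations produced need not be lattice shells, so the arguments do
not decide whether lattice kissing numbers grow exponentially; see
\cite{lk,bhls} for recent work on that problem. The increment in
Theorem~\ref{thm:main} is also exponentially smaller than $K(d)$. We do
not know whether $K(d+1)/K(d)$ stays bounded away from one.

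\section{Finite verification}\label{sec:verification}

Table~\ref{tab:numbers} lists the numerical comparisons used above. The
only computer-generated input is the class and image family
in~\eqref{eq:union}. It is quoted from~\cite{kamenetsky}, was not
recomputed here, and enters only Theorem~\ref{thm:60}.

\begin{table}[ht]
\centering
\caption{Numerical comparisons used in the proofs.}
\label{tab:numbers}
\begin{tabular}{lll}\toprule
Quantity&Value&Required comparison\\\midrule
Right side of~\eqref{eq:kl} at $s=7/16$&$0.21906\ldots$&$<0.2192$\\
$\log1.026$&$0.02566\ldots$&between $0.0245$ and $0.0258$\\
$-\frac12\log0.612$&$0.24551\ldots$&$>0.245$\\
$(1-0.224^2)\cdot1.026^2$&$0.99985\ldots$&$<1$\\
$167/45+45/167$&$3.98057\ldots$&$<4$\\
$\Phi(1.67)-\Phi(0.45)$&$0.2788\ldots$&$>1/3.6$\\
$420\cdot3820380-577\cdot2780865$&$495$&between $1$ and $577$\\
\bottomrule
\end{tabular}
\end{table}

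\end{document}
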